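\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{note}{Note}

\newcommand{\KPM}{\mathrm{KPM}}
\newcommand{\IIR}{\mathrm{IIR}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Nat}{\mathsf{N}}
\newcommand{\OP}{\mathsf{OP}}
\newcommand{\Arg}{\mathsf{Arg}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\IH}{\mathsf{IH}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\intro}{\mathsf{intro}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\cPi}{\mathsf{Pi}}
\newcommand{\cSg}{\mathsf{Sg}}
\newcommand{\cEq}{\mathsf{Eq}}
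\newcommand{\dom}{\operatorname{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{The Strength of Induction-Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the proof-theoretic strength of Dybjer and Setzer's type theory of inductive-recursive definitions: its ordinal is that of $\KPM$, Kripke--Platek set theory for a recursively Mahlo universe. The lower bound is due to Dybjer and Setzer, whose model of the theory uses a Mahlo cardinal. We prove the matching upper bound, for indexed definitions with extensional equality and elimination into all types.

The model comes from a partial oracle that is built in stages, following the method by which Faber and van Oosten make a functional effective in a partial combinatory algebra.

It also follows that ZF proves the consistency of a hierarchy of universes, each closed under induction-recursion.
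\end{abstract}

\section{Introduction}
In an inductive-recursive definition, a set $U$ is generated inductively while a function $T$ on $U$ is defined by recursion, and the constructors of $U$ may refer to the values of $T$. Martin-L\"of's universes are the basic example. The general schema is due to Dybjer \cite{DYBJER}. It was axiomatized by Dybjer and Setzer in \cite{DS99,DS03} and extended to indexed families in \cite{DS06}, and it is one of the definition principles of the proof assistant Agda.

Dybjer and Setzer proved the theory consistent by interpreting it in classical set theory with a Mahlo cardinal. In \cite{DS03} they showed that it is at least as strong as Rathjen's theory $\KPM$. These bounds are far apart: the first lies beyond ZFC, and the second lies well below second order arithmetic. Recursive upper bounds are known for particular universes (see \cite{SETZER08}), but we know of none for the general theory. In this paper we close the gap, by showing that the lower bound is sharp (theorem \ref{thm:main}).

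The method is taken from \cite{FVO}, where a functional is made into an effective operation by means of a partial oracle. That oracle is defined in stages, and it answers for an index once the index is total relative to the earlier answers. We do the same with codes for sets in place of indices. A code counts as total when every question it asks is answered, even if its unfolding never ends, and the oracle then returns the least solution of the code. Inductive-recursive sets need no clause of their own in this construction. They are written down with a fixed point combinator, and one application of the Mahlo axiom shows that the resulting codes are total.

Several other ingredients are known. Interpreting types as partial equivalence relations assigned to codes goes back to Beeson \cite{BEESON} and Allen \cite{ALLEN}, and Setzer \cite{SETZER08} uses such models in Kripke--Platek set theories to get upper bounds. Our reflection argument is the recursive counterpart of the cardinality argument in \cite{DS99}. It is of the kind that Richter \cite{RICHTER} and Harrington \cite{HARRINGTON} used to relate recursively Mahlo ordinals to inductive definitions and to the superjump. Closing a universe under a partial function first, and admitting it afterwards, is an idea of Kahle and Setzer \cite{KAHLE-SETZER}.

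Along the way we find that no large cardinal is needed even for an infinite hierarchy of universes closed under induction-recursion (theorem \ref{thm:hierarchy}).

\section{Preliminaries}
We first describe the two theories that are to be compared.

The theory $\KPM$ (see \cite{RATHJEN}) is Kripke--Platek set theory with infinity, with $\in$-induction for all formulas, and with the following scheme for $\Delta_0$ formulas $\theta$:
\begin{equation}\label{eq:mahlo}
 \forall x\exists y\,\theta(x,y,p)\ \rightarrow\ \exists M\,\bigl(M\text{ is admissible}\wedge p\in M\wedge\forall x\in M\,\exists y\in M\,\theta(x,y,p)\bigr).
\end{equation}
In particular, every set belongs to an admissible set. We use $\Sigma$-collection and $\Sigma$-recursion freely (see \cite{BARWISE}). A \emph{class} is given by a formula with parameters, so a statement about classes is a scheme. A class of natural numbers need not be a set.

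\begin{definition}\label{dfn:framework}
The \emph{logical framework} has judgements $A\ \mathsf{type}$, $A=B$, $a:A$ and $a=b:A$ in contexts, with the usual rules for variables, substitution and equality. It has the following types.
\begin{enumerate}
 \item Dependent function types $(x:A)\to B$ and pair types $(x:A)\times B$, with the $\beta$- and $\eta$-rules. The projections of $a$ are written $a_0,a_1$.
 \item Extensional identity types $a=_Ab$.
 \item A type $\set$, and for each $A:\set$ a type $\El(A)$, which we also write as $A$. The type $\set$ contains the finite sets $\Nat_0,\Nat_1,\Nat_2$ and the natural numbers $\Nat$, all with elimination into arbitrary types. It is closed under function, pair and identity sets, and $\El$ takes these to the corresponding types.
 \item For $b:\Nat_2$ and types $A,B$, a type $\mathsf{if}\ b\ \mathsf{then}\ A\ \mathsf{else}\ B$, with its two equations.
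\end{enumerate}
\end{definition}

We abbreviate $\lambda x.\,T(jx)(px)$ by $T*_jp$.

\begin{definition}[Dybjer--Setzer]\label{dfn:iir}
The theory $\IIR$ extends the logical framework as follows. Let $I:\set$, let $D[i]$ be a type for $i:I$, and let $E$ be a type.
\begin{enumerate}
 \item There is a type $\OP=\OP_{I,D,E}$ of \emph{descriptions}, with constructors
 \begin{align*}
  &\iota(e)&&\text{for }e:E,\\
  &\sigma(A,k)&&\text{for }A:\set,\ k:A\to\OP,\\
  &\delta(A,j,k)&&\text{for }A:\set,\ j:A\to I,\ k:((x:A)\to D[jx])\to\OP.
 \end{align*}
 \item Let $\gamma:\OP$, $U:I\to\set$ and $T:(i:I)\to Ui\to D[i]$. There are $\Arg\,\gamma:\set$ and $\Out\,\gamma:\Arg\,\gamma\to E$. Let moreover $G[i,u]$ be a type for $i:I$ and $u:Ui$. For $a:\Arg\,\gamma$ there is a type $\IH(\gamma,a)$, and for $h:(i:I)\to(u:Ui)\to G[i,u]$ there is $\map\,\gamma\,h\,a:\IH(\gamma,a)$. The parameters $U,T,G$ are left out of the notation. The equations for $\Arg$ are
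 \begin{align*}
  \Arg\,\iota(e)&=\Nat_1,\\
  \Arg\,\sigma(A,k)&=(x:A)\times\Arg(kx),\\
  \Arg\,\delta(A,j,k)&=\bigl(p:(x:A)\to U(jx)\bigr)\times\Arg(k(T*_jp)).
 \end{align*}
 For $\gamma=\iota(e)$ we have $\Out\,\gamma\,a=e$, $\IH(\gamma,a)=\Nat_1$ and $\map\,\gamma\,h\,a=0$. For $\gamma=\sigma(A,k)$ put $\gamma/a=ka_0$; then
 \begin{align*}
  \Out\,\gamma\,a&=\Out(\gamma/a)\,a_1,\\
  \IH(\gamma,a)&=\IH(\gamma/a,a_1),\\
  \map\,\gamma\,h\,a&=\map(\gamma/a)\,h\,a_1.
 \end{align*}
 For $\gamma=\delta(A,j,k)$ put $\gamma/a=k(T*_ja_0)$; then
 \begin{align*}
  \Out\,\gamma\,a&=\Out(\gamma/a)\,a_1,\\
  \IH(\gamma,a)&=((x:A)\to G[jx,a_0x])\times\IH(\gamma/a,a_1),\\
  \map\,\gamma\,h\,a&=\la h*_ja_0,\ \map(\gamma/a)\,h\,a_1\ra.
 \end{align*}
 \item Let $E=(i:I)\times D[i]$ and $\gamma:\OP$. There are $U_\gamma:I\to\set$ and $T_\gamma:(i:I)\to U_\gamma i\to D[i]$. Taking these for $U,T$, we have for $a:\Arg\,\gamma$ and $e=\Out\,\gamma\,a$:
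 \[
  \intro\,a:U_\gamma e_0,\qquad T_\gamma\,e_0\,(\intro\,a)=e_1.
 \]
 For any family of types $G$ as above and any
 \[
  s:(a:\Arg\,\gamma)\to\IH(\gamma,a)\to G[(\Out\,\gamma\,a)_0,\intro\,a]
 \]
 there is $\rec_\gamma s:(i:I)\to(u:U_\gamma i)\to G[i,u]$, with
 \[
  \rec_\gamma s\,e_0\,(\intro\,a)=s\,a\,(\map\,\gamma\,(\rec_\gamma s)\,a).
 \]
\end{enumerate}
\end{definition}

\begin{note}
These are the general indexed definitions of \cite{DS06}. The unindexed definitions of \cite{DS99,DS03} are the case $I=\Nat_1$. Dybjer and Setzer have a layer of small types between $\set$ and $\mathsf{type}$. We have made every small type a set, and we have included extensional equality; this can only strengthen the theory. Recursion on $\OP$, beyond the four operations above, is not among the rules. We return to it in section \ref{sec:higher}.
\end{note}

The \emph{proof-theoretic ordinal} $|S|$ of a theory $S$ is the supremum of the order types of the primitive recursive well-orders along which $S$ proves transfinite induction. For a type theory this means induction for an arbitrary predicate $X:\Nat\to\set$.

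\begin{theorem}[\cite{DS03}]\label{thm:lower}
The type theory with an external Mahlo universe, which is a subtheory of the theory of unindexed inductive-recursive definitions, has proof-theoretic ordinal at least $|\KPM|$. In particular $|\KPM|\leq|\IIR|$.
\end{theorem}

Our model is built over the combinatory algebra $\Lambda$ of closed untyped $\lambda$-terms modulo $\beta$-conversion (see \cite{BARENDREGT}). We represent a conversion class by its least G\"odel number, so $\Lambda$ and its application are arithmetical sets. We write $\la a,b\ra$ for pairs, with projections $a_0,a_1$, and nest longer tuples to the right. The numerals $\overline n$ are distinct, and case distinction on numerals is definable. Since $\Lambda$ has a fixed point combinator, every recursion equation has a solution.

A \emph{per} is a symmetric and transitive class $P\subseteq\Lambda^2$. A \emph{family of pers over} $P$ assigns a per $Q_x$ to each $x\in\dom P$, uniformly by a formula, so that $Q_x=Q_y$ for $(x,y)\in P$. For such a family the following are pers:
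\begin{align*}
 \textstyle\prod_{x\in P}Q_x&=\{(a,b)\mid(ax,by)\in Q_x\text{ for all }(x,y)\in P\},\\
 \textstyle\sum_{x\in P}Q_x&=\{(a,b)\mid(a_0,b_0)\in P\text{ and }(a_1,b_1)\in Q_{a_0}\}.
\end{align*}
For a constant family we write $P\to Q$ and $P\times Q$.

Finally, we recall the construction from \cite{FVO} on which ours is modelled. For a partial combinatory algebra $A$ and a partial function $f$ on $A$, let $A[f]$ be the algebra of computations with oracle $f$. Given a partial functional $F:A^A\to A$, start with $f_0=\emptyset$ and take unions at limits. Put $f_{\alpha+1}(a)=F(g)$ if $a$ is an index in $A[f_\alpha]$ of a total function $g\in\dom F$. A total index keeps its meaning when the oracle grows, so the $f_\alpha$ form a chain, and $F$ is an effective operation in $A[\bigcup_\alpha f_\alpha]$.

\section{Total codes}\label{sec:codes}
In this section and the next we work in $\KPM$. Elements of $\Lambda$ that are used to denote sets are called \emph{codes}. A code is \emph{basic} if it has the form $\la\overline0,c\ra$. We also put
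\[
 \cEq(A,x,y)=\la\overline1,A,x,y\ra,\qquad\cSg(A,B)=\la\overline2,A,B\ra,\qquad\cPi(A,B)=\la\overline3,A,B\ra.
\]
A code has at most one of these four forms, and it determines its components.

\begin{definition}\label{dfn:rules}
An \emph{oracle} is a set $f$ which is a partial function from $\Lambda$ to subsets of $\Lambda^2$. Let $R^f\subseteq\Lambda^3$ be the least set closed under the rules below, where we write $(a,b)\in[C]^f$ for $(C,a,b)\in R^f$.
\begin{enumerate}
 \item If $C\in\dom f$ is basic and $(a,b)\in f(C)$, then $(a,b)\in[C]^f$.
 \item If $(x,y)\in[A]^f$, then $(\overline0,\overline0)\in[\cEq(A,x,y)]^f$.
 \item If $(a_0,b_0)\in[A]^f$ and $(a_1,b_1)\in[Ba_0]^f$, then $(a,b)\in[\cSg(A,B)]^f$.
 \item If $A\in\dom f$ and $(ax,by)\in[Bx]^f$ for all $(x,y)\in f(A)$, then $(a,b)\in[\cPi(A,B)]^f$.
\end{enumerate}
\end{definition}

The rules are monotone, because the domain of a function set is read from the oracle. To see that $R^f$ exists, take an admissible set $M$ containing $f$, $\Lambda$ and its application, and iterate the rules along the ordinals of $M$. The premises of each rule are indexed by an element of $M$, so by $\Sigma$-collection in $M$ the union of the stages is closed. Thus $f\mapsto R^f$ is a total $\Sigma_1$ operation.

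\begin{definition}\label{dfn:total}
The \emph{successors} of a code relative to $f$ are the following:
\begin{itemize}
 \item for $\cEq(A,x,y)$, the code $A$;
 \item for $\cSg(A,B)$, the code $A$ and the codes $Bx$ with $x\in\dom[A]^f$;
 \item for $\cPi(A,B)$ with $A\in\dom f$, the codes $Bx$ with $x\in\dom(f(A))$.
\end{itemize}
Other codes have none. A code is \emph{reachable} from $C$ if it is obtained from $C$ in zero or more successor steps. We say that $C$ \emph{asks} $A$ if some $\cPi(A,B)$ is reachable from $C$, or if $A$ is basic and reachable from $C$. The code $C$ is \emph{$f$-total} if every code it asks is in $\dom f$.

The oracle $f^+$ is defined on the $f$-total codes, by $f^+(C)=[C]^f$.
\end{definition}

We do not require the successor relation to be well-founded below a total code.

\begin{lemma}\label{lem:use}
Let $f\subseteq g$ be oracles. Then $R^f\subseteq R^g$, successors relative to $f$ are successors relative to $g$, and $f^+\subseteq g^+$.
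\begin{proof}
The first two claims are clear. Let $C$ be $f$-total, and let $X$ be the set of codes reachable from $C$ relative to $f$. We show by induction on the generation of $R^g$ that $(a,b)\in[C']^g$ implies $(a,b)\in[C']^f$, for $C'\in X$.

If $C'$ is basic, then $C'\in\dom f$, so $f(C')=g(C')$. If $C'=\cEq(A,x,y)$, then $A\in X$ and the induction hypothesis applies. If $C'=\cSg(A,B)$, then $A\in X$, so $(a_0,b_0)\in[A]^f$. Hence $Ba_0\in X$, and so $(a_1,b_1)\in[Ba_0]^f$. If $C'=\cPi(A,B)$, then $A\in\dom f$ and $f(A)=g(A)$, so all the premises concern codes in $X$.

It follows that a code in $X$ has the same successors relative to $f$ and to $g$. Therefore $C$ is $g$-total and $g^+(C)=f^+(C)$.
\end{proof}
\end{lemma}

Choose distinct basic codes $\Nat_0,\Nat_1,\Nat_2,\Nat$. Let $f_0$ be the oracle with these four codes as its domain and with
\[
 f_0(\Nat_k)=\{(\overline n,\overline n)\mid n<k\},\qquad f_0(\Nat)=\{(\overline n,\overline n)\mid n<\omega\}.
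\]
By $\Sigma$-recursion we define
\[
 f_{\alpha+1}=f_\alpha^+,\qquad f_\lambda=\bigcup_{\alpha<\lambda}f_\alpha\quad\text{for limits }\lambda.
\]
We have $f_0\subseteq f_0^+$, so by lemma \ref{lem:use} and induction the $f_\alpha$ form an increasing chain of oracles.

From now on $f$ is the $\Sigma_1$ class $\bigcup_\alpha f_\alpha$, and $[C]=\bigcup_\alpha[C]^{f_\alpha}$. When no oracle is mentioned, ``successor'', ``reachable'' and ``asks'' are meant relative to some $f_\alpha$. A true statement $(a,b)\in[C]$ is called a \emph{fact}. Its \emph{rank} is the pair $(\alpha,\beta)$, where $\alpha$ is least such that the fact belongs to $R^{f_\alpha}$, and $\beta$ is the stage at which it enters $R^{f_\alpha}$. We order ranks lexicographically. Induction on ranks is available for all formulas.

\begin{lemma}\label{lem:facts}
If $A\in\dom f$, then $[A]=f(A)$, so $[A]$ is a set. The relations $[C]$ are closed under the rules of definition \ref{dfn:rules}, read with the class $f$. Conversely, every fact is the conclusion of the rule determined by its code, and the premises of that rule are facts of smaller rank.
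\begin{proof}
If $A\in\dom f$, then $f(A)=f_{\alpha+1}(A)=[A]^{f_\alpha}$ for all sufficiently large $\alpha$. The premises of a rule are indexed by a set, so if they are facts, then by $\Sigma$-collection they lie in a single $R^{f_\alpha}$. Finally, the premises of a fact of rank $(\alpha,\beta)$ enter $R^{f_\alpha}$ before stage $\beta$.
\end{proof}
\end{lemma}

It remains to show that the oracle answers for every code that is total relative to the whole class $f$. This does not follow from $\Sigma$-collection, since each answer may lead to new elements and hence to new questions. It is here that we need \eqref{eq:mahlo}.

\begin{theorem}\label{thm:closure}
A code $C$ is in $\dom f$ if and only if every code that $C$ asks is in $\dom f$.
\begin{proof}
If $C\in\dom f$, then $C$ is $f_\alpha$-total for all sufficiently large $\alpha$, which gives one direction.

Suppose that every code asked by $C$ is in $\dom f$. For each $\alpha$, the codes asked by $C$ relative to $f_\alpha$ form a set. So by $\Sigma$-collection, for every ordinal $\alpha$ there are $\beta>\alpha$ and sets $g,R,g'$ such that
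\begin{quote}
$g=f_\alpha$, $R=R^g$, $g'=f_\beta$, and every code asked by $C$ relative to $g$ is in $\dom g'$.
\end{quote}
This condition is $\Sigma_1$. By \eqref{eq:mahlo} there is an admissible set $M$, containing the parameters, such that for every $\alpha\in M$ the sets $\beta,g,R,g'$ and a witness to the condition can be found in $M$. Let $\kappa$ be the least ordinal not in $M$. Then $f_\alpha$ and $R^{f_\alpha}$ belong to $M$ for $\alpha<\kappa$, and $\alpha\mapsto R^{f_\alpha}$ is $\Sigma_1$ over $M$.

We claim that
\begin{equation}\label{eq:continuity}
 R^{f_\kappa}=\bigcup_{\alpha<\kappa}R^{f_\alpha}.
\end{equation}
It suffices to check that the right-hand side is closed under the rules for $f_\kappa$. The first three rules have finitely many premises. In the fourth, the premises are indexed by $f_\kappa(A)$, which equals $f_\alpha(A)$ for some $\alpha<\kappa$ and is therefore an element of $M$. By $\Sigma$-collection in $M$, the premises lie in a single $R^{f_\beta}$ with $\alpha\leq\beta<\kappa$, and then so does the conclusion.

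By \eqref{eq:continuity}, a finite chain of successors relative to $f_\kappa$ is one relative to some $f_\alpha$ with $\alpha<\kappa$. So a code asked by $C$ relative to $f_\kappa$ is asked relative to such an $f_\alpha$, and by the choice of $M$ it is in $\dom f_\kappa$. Thus $C$ is $f_\kappa$-total, and $C\in\dom f_{\kappa+1}$.
\end{proof}
\end{theorem}

We will use the theorem in the following form.

\begin{corollary}\label{cor:criterion}
Let $X$ be a class of codes such that for every $C\in X$:
\begin{enumerate}
 \item if $C$ is basic then $C\in\dom f$, and if $C=\cPi(A,B)$ then $A\in\dom f$;
 \item every successor of $C$ is in $X\cup\dom f$.
\end{enumerate}
Then $X\subseteq\dom f$.
\begin{proof}
Suppose that $C\in X$ asks $A$ through a chain of successors. If the chain stays in $X$, then $A\in\dom f$ by 1. Otherwise it meets a code in $\dom f$. That code also asks $A$, so again $A\in\dom f$. By theorem \ref{thm:closure}, $C\in\dom f$.
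\end{proof}
\end{corollary}

\begin{definition}
We write $A\approx A'$ if $A,A'\in\dom f$ and $[A]=[A']$ is a per.
\end{definition}

The class $\approx$ is itself a per. It will interpret the type $\set$.

\begin{proposition}\label{prop:formers}
Let $A\approx A'$, and let $Bx\approx B'y$ for all $(x,y)\in[A]$. Then $\cPi(A,B)\approx\cPi(A',B')$ and $\cSg(A,B)\approx\cSg(A',B')$, with
\[
 [\cPi(A,B)]=\textstyle\prod_{x\in[A]}[Bx],\qquad[\cSg(A,B)]=\sum_{x\in[A]}[Bx].
\]
If $(x,x'),(y,y')\in[A]$, then $\cEq(A,x,y)\approx\cEq(A',x',y')$.
\begin{proof}
Each of these codes is in $\dom f$, by corollary \ref{cor:criterion} applied to a singleton. The $[Bx]$ and the $[B'x]$ form the same family of pers over $[A]$, so the remaining claims follow from lemma \ref{lem:facts}.
\end{proof}
\end{proposition}

\begin{example}
For $A,B$ as above, let $W$ solve
\[
 W=\cSg(A,\lambda x.\,\cPi(Bx,\lambda y.\,W)).
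\]
Corollary \ref{cor:criterion} applies to the class consisting of $W$ and the codes $\cPi(Bx,\lambda y.\,W)$ with $x\in\dom[A]$. So $W\in\dom f$, and $[W]$ is the usual per of well-founded trees. On the other hand, a solution of $L=\cPi(L,\lambda x.\,\Nat_0)$ asks itself, and it never enters $\dom f$.
\end{example}

\section{Inductive-recursive definitions}\label{sec:ir}
Throughout this section we fix a code $I\approx I$, a family of pers $D_i$ over $[I]$, and a per $E$. The pers $D_i$ and $E$ may be proper classes; for a universe, $D_i$ is $\approx$.

\subsection{Descriptions}
In $\Lambda$ we put
\[
 \iota(e)=\la\overline0,e\ra,\qquad\sigma(A,k)=\la\overline1,A,k\ra,\qquad\delta(A,j,k)=\la\overline2,A,j,k\ra.
\]
For a class $Z\subseteq\Lambda^2$, let $\Psi(Z)$ consist of the following pairs:
\begin{itemize}
 \item $(\iota(e),\iota(e'))$, where $(e,e')\in E$;
 \item $(\sigma(A,k),\sigma(A',k'))$, where $A\approx A'$ and $(kx,k'y)\in Z$ for all $(x,y)\in[A]$;
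 \item $(\delta(A,j,k),\delta(A',j',k'))$, where $A\approx A'$, $(j,j')\in[A]\to[I]$, and $(kd,k'd')\in Z$ for all $(d,d')\in\prod_{x\in[A]}D_{jx}$.
\end{itemize}
Descriptions may branch over proper classes, so we cannot build the least fixed point of $\Psi$ by $\Sigma$-recursion. The greatest fixed point is definable, and it will serve equally well.

\begin{lemma}\label{lem:op}
There is a per $\OP$ with $\OP=\Psi(\OP)$, defined uniformly from $[I]$, $D$ and $E$.
\begin{proof}
Call a pair \emph{well formed} if it is in $\Psi(\Lambda^2)$, and call the pairs $(kx,k'y)$ or $(kd,k'd')$ above its \emph{children}. Consider finite sequences of pairs in which every entry but the last is well formed and is followed by one of its children. Let a pair be in $\OP$ if every such sequence that starts with it ends in a well formed pair. Then $\OP=\Psi(\OP)$. By induction on the length of sequences, $\OP$ contains every class $Z$ with $Z\subseteq\Psi(Z)$.

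The converse of $\OP$ is such a class, and so is the composite of $\OP$ with itself. Indeed, the conditions on $e$, $A$ and $j$ are symmetric and transitive, and related $A,j$ determine the same per of arguments for $k$. For the composite, one compares $kx$ with $k''y$ by way of $k'x$. So $\OP$ is a per.
\end{proof}
\end{lemma}

With the fixed point combinator we choose $\lambda$-terms $\Arg$, $\Out$ and $\map$ that satisfy the equations of definition \ref{dfn:iir} for arbitrary arguments in $\Lambda$. Function and pair sets are read as $\cPi$ and $\cSg$. For instance,
\[
 \Arg\,\delta(A,j,k)=\cSg\bigl(\cPi(A,\lambda x.\,U(jx)),\ \lambda p.\,\Arg(k(T*_jp))\bigr).
\]
The term $\Arg$ has $U$ and $T$ as further arguments, while $\Out$ and $\map$ only need $T$. We write $\Arg',\Out',\map'$ when these arguments are $U',T'$.

Given $T$, $\gamma$ and $a$, form the sequence $(\gamma,a),(\gamma/a,a_1),\ldots$ for as long as the first component has the form $\sigma(\ldots)$ or $\delta(\ldots)$. Suppose that it stops after finitely many steps, at some $\iota(e)$. Each entry $(\delta(A,j,k),c)$ of the sequence gives a triple $(A,j,c_0)$. The list $(A^m,j^m,p^m)_{m<n}$ of these triples is the \emph{trace} of $(\gamma,a)$. In this situation
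\begin{equation}\label{eq:map}
 \map\,\gamma\,h\,a=\la h*_{j^0}p^0,\ \ldots,\ h*_{j^{n-1}}p^{n-1},\ \overline0\ra.
\end{equation}

\subsection{Arguments of constructors}
We have to reason about $\Arg\,\gamma$ before we know that $U$ is a family of sets. For this we split the property of being a per into conditions on single pairs.

\begin{definition}
A pair $(a,b)$ \emph{transfers} from a relation $P$ to a relation $P'$ if $(b,a)\in P'$, and $(b,c)\in P'$ implies $(a,c)\in P$ for all $c$.
\end{definition}

\begin{lemma}\label{lem:transfer}
The relations $P$ and $P'$ are one and the same per if and only if every pair in $P$ transfers from $P$ to $P'$ and every pair in $P'$ transfers from $P'$ to $P$.
\begin{proof}
Assume the latter, and let $(a,b)\in P$. Then $(b,a)\in P'$, so $(a,a)\in P$, so $(a,a)\in P'$. Since this last pair transfers from $P'$ to $P$, we get $(a,b)\in P'$. By symmetry $P=P'$. The two conditions now say that $P$ is symmetric and transitive. The converse is clear.
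\end{proof}
\end{lemma}

Let $U,T,U',T'\in\Lambda$ be arbitrary. We call a fact $(u,v)\in[Ui]$ \emph{sound} if for every $i'$ with $(i,i')\in[I]$,
\[
 (Tiu,T'i'v)\in D_i\quad\text{and}\quad(u,v)\text{ transfers from }[Ui]\text{ to }[U'i'].
\]

\begin{lemma}\label{lem:path}
Let $(\gamma,\gamma')\in\OP$ and $(a,b)\in[\Arg\,\gamma]$. Suppose that all facts $(u,v)\in[Ui]$ of smaller rank are sound. Then:
\begin{enumerate}
 \item $(\Out\,\gamma\,a,\Out'\gamma'\,b)\in E$.
 \item $(a,b)$ transfers from $[\Arg\,\gamma]$ to $[\Arg'\gamma']$.
 \item $(\gamma,a)$ has a trace $(A^m,j^m,p^m)_{m<n}$ with respect to $T$, and $(\gamma',b)$ has a trace $(A'^m,j'^m,q^m)_{m<n}$ of the same length with respect to $T'$. We have $A^m\approx A'^m$. For all $(x,y)\in[A^m]$ we have $(j^mx,j'^my)\in[I]$, and $(p^mx,q^my)\in[U(j^mx)]$ is a fact of smaller rank than $(a,b)\in[\Arg\,\gamma]$.
\end{enumerate}
\begin{proof}
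We use induction on the rank, and the following consequence of lemma \ref{lem:facts}:
\begin{quote}
$(*)$ If $(a_0,b_0)$ transfers from $[C]$ to $[C']$, and $(a_1,b_1)$ transfers from $[Ba_0]$ to $[B'b_0]$, then $(a,b)$ transfers from $[\cSg(C,B)]$ to $[\cSg(C',B')]$.
\end{quote}

If $\gamma=\iota(e)$ and $\gamma'=\iota(e')$, then $(e,e')\in E$, both codes are $\Nat_1$, and both traces are empty.

Let $\gamma=\sigma(A,k)$ and $\gamma'=\sigma(A',k')$. Then $(a_0,b_0)\in[A]$, so $(ka_0,k'b_0)\in\OP$. The fact $(a_1,b_1)\in[\Arg(ka_0)]$ has smaller rank, and the induction hypothesis gives 1 and 3. Since $[A]=[A']$ is a per, $(a_0,b_0)$ transfers from $[A]$ to $[A']$. So 2 follows from the induction hypothesis and $(*)$.

Let $\gamma=\delta(A,j,k)$ and $\gamma'=\delta(A',j',k')$. Put
\[
 p=a_0,\quad q=b_0,\quad C=\cPi(A,\lambda x.\,U(jx)),\quad C'=\cPi(A',\lambda x.\,U'(j'x)).
\]
For $(x,y)\in[A]$ we have $(jx,j'y)\in[I]$, and the fact $(px,qy)\in[U(jx)]$ has smaller rank, so it is sound. This has two consequences.

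First, $d=T*_jp$ and $d'=T'*_{j'}q$ are related in $\prod_{x\in[A]}D_{jx}$. Hence $(kd,k'd')\in\OP$, and the induction hypothesis applies to the fact $(a_1,b_1)\in[\Arg(kd)]$. This gives 1. It also gives 3, after we put $(A,j,p)$ and $(A',j',q)$ in front of the two traces.

Second, $(p,q)$ transfers from $[C]$ to $[C']$. Indeed, $(qy,px)\in[U'(j'y)]$ for all $(x,y)\in[A]$, which says that $(q,p)\in[C']$. Suppose that $(q,r)\in[C']$ and $(x,y)\in[A]$. The fact $(px,qx)\in[U(jx)]$ is sound and $(qx,ry)\in[U'(j'x)]$, so $(px,ry)\in[U(jx)]$. Thus $(p,r)\in[C]$. Now 2 follows from the induction hypothesis and $(*)$.
\end{proof}
\end{lemma}

\begin{definition}
We say that $(U,T)$ and $(U',T')$ \emph{agree} if, for all $(i,i')\in[I]$, the relation $[Ui]=[U'i']$ is a per and $(Ti,T'i')\in[Ui]\to D_i$.
\end{definition}

This is a symmetric and transitive condition. It does not ask that $Ui\in\dom f$. Suppose that it holds, and let $G_{i,u}$ be a family of pers such that $G_{i,u}=G_{i',v}$ whenever $(i,i')\in[I]$ and $(u,v)\in[Ui]$. If $(\gamma,a)$ has the trace $(A^m,j^m,p^m)_{m<n}$, we put
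\[
 \IH(\gamma,a)=Q^0\times(Q^1\times\cdots\times(Q^{n-1}\times[\Nat_1])),\quad\text{where }Q^m=\textstyle\prod_{x\in[A^m]}G_{j^mx,\,p^mx}.
\]
A single formula defines this for all $n$: it says that the $m$-th components are related in $Q^m$ for every $m<n$, and that both final components are $\overline0$. If there is no trace, $\IH(\gamma,a)$ is empty. We write $\IH'$ when the trace is taken with respect to $T'$.

\begin{proposition}\label{prop:arg}
Suppose that $(U,T)$ and $(U',T')$ agree, and let $(\gamma,\gamma')\in\OP$.
\begin{enumerate}
 \item $[\Arg\,\gamma]=[\Arg'\gamma']$ is a per, and $(\Out\,\gamma,\Out'\gamma')\in[\Arg\,\gamma]\to E$.
 \item For $(a,b)\in[\Arg\,\gamma]$, the relation $\IH(\gamma,a)=\IH'(\gamma',b)$ is a per. It contains $(\map\,\gamma\,h\,a,\map'\gamma'h'b)$ whenever $(h,h')\in\prod_{i\in[I]}\prod_{u\in[Ui]}G_{i,u}$.
 \item Let $X$ be the class of all codes $\Arg\,\zeta$ with $\zeta\in\dom\OP$, and all codes $\cPi(A,\lambda x.\,U(jx))$ with $A\approx A$ and $(j,j)\in[A]\to[I]$. Then $X$ satisfies condition 1 of corollary \ref{cor:criterion}. A successor of a code in $X$ is in $X\cup\dom f$, or else it is $Ui$ for some $i\in\dom[I]$.
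 \item If $Ui\approx U'i'$ for all $(i,i')\in[I]$, then $\Arg\,\gamma\approx\Arg'\gamma'$.
\end{enumerate}
\begin{proof}
All facts $(u,v)\in[Ui]$ are sound, and the same holds with primed and unprimed letters exchanged. So 1 follows from lemmas \ref{lem:path} and \ref{lem:transfer}.

For 2, take the two traces from lemma \ref{lem:path}. For $(x,y)\in[A^m]$ we get
\[
 G_{j^mx,\,p^mx}=G_{j'^my,\,q^my}=G_{j^my,\,p^my}.
\]
So $Q^m$ is the product of a family of pers, and it is the same for both traces. The claim about $\map$ follows from \eqref{eq:map}.

For 3, the only basic code in $X$ is $\Nat_1$, and the function codes in $X$ have $A\in\dom f$. The successors of $\Arg\,\sigma(A,k)$ are $A\in\dom f$ and the codes $\Arg(kx)$ with $x\in\dom[A]$, where $kx\in\dom\OP$. The successors of $\Arg\,\delta(A,j,k)$ are $C=\cPi(A,\lambda x.\,U(jx))\in X$ and the codes $\Arg(k(T*_jp))$ with $p\in\dom[C]$. By lemma \ref{lem:facts}, $[C]$ is the per $\prod_{x\in[A]}[U(jx)]$, so $(p,p)\in[C]$. Since $(U,T)$ agrees with itself, $T*_jp$ is related to itself in $\prod_{x\in[A]}D_{jx}$, and hence $k(T*_jp)\in\dom\OP$. Finally, the successors of $C$ are the codes $U(jx)$ with $x\in\dom[A]$.

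Under the assumption of 4, corollary \ref{cor:criterion} applies to $X$, so $\Arg\,\gamma\in\dom f$. In the same way $\Arg'\gamma'\in\dom f$, and 4 follows from 1.
\end{proof}
\end{proposition}

\subsection{The fixed point}
Now let $E=\sum_{i\in[I]}D_i$. We choose $\lambda$-terms, uniformly in $I$ and $\gamma$, that solve the following equations in turn:
\begin{align*}
 T\,i\,u&=(\Out\,\gamma\,u_0)_1,\\
 U\,i&=\cSg\bigl(\Arg\,\gamma,\ \lambda a.\,\cEq(I,(\Out\,\gamma\,a)_0,i)\bigr),\\
 \intro\,a&=\la a,\overline0\ra,\\
 \rec\,s\,i\,u&=s\,u_0\,(\map\,\gamma\,(\rec\,s)\,u_0).
\end{align*}
Here the suppressed arguments of $\Out$, $\Arg$ and $\map$ are the terms $T$ and $U$ being defined. We write $T',U',\rec'$ for the terms obtained from $I',\gamma'$.

\begin{theorem}\label{thm:fixed}
Let $I\approx I'$ and $(\gamma,\gamma')\in\OP$.
\begin{enumerate}
 \item $(U,T)$ and $(U',T')$ agree, and $Ui\approx U'i'$ for all $(i,i')\in[I]$.
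 \item If $(a,b)\in[\Arg\,\gamma]$ and $e=\Out\,\gamma\,a$, then $(\intro\,a,\intro\,b)\in[Ue_0]$.
 \item Let $G$ be a family as above, and let
 \[
  (s,s')\in\textstyle\prod_{a\in[\Arg\,\gamma]}\bigl(\IH(\gamma,a)\to G_{(\Out\,\gamma\,a)_0,\,\intro\,a}\bigr).
 \]
 Then $(\rec\,s,\rec's')\in\prod_{i\in[I]}\prod_{u\in[Ui]}G_{i,u}$.
\end{enumerate}
\begin{proof}
By lemma \ref{lem:facts}, we have $(u,v)\in[Ui]$ if and only if
\begin{equation}\label{eq:unfold}
 (u_0,v_0)\in[\Arg\,\gamma],\qquad((\Out\,\gamma\,u_0)_0,i)\in[I],\qquad u_1=v_1=\overline0,
\end{equation}
and then the first of these facts has smaller rank. The same holds for $U'$.

For 1, we show by induction on the rank that every fact $(u,v)\in[Ui]$ is sound. Let $(i,i')\in[I]$, and put $e=\Out\,\gamma\,u_0$ and $e'=\Out'\gamma'v_0$. Lemma \ref{lem:path} applies to $(u_0,v_0)\in[\Arg\,\gamma]$ and gives $(e,e')\in E$. So $e_0$, $e'_0$, $i$ and $i'$ are all related in $[I]$, and
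\[
 (Tiu,T'i'v)=(e_1,e'_1)\in D_{e_0}=D_i.
\]
By the same lemma, $(u_0,v_0)$ transfers from $[\Arg\,\gamma]$ to $[\Arg'\gamma']$. By \eqref{eq:unfold} for $U$ and for $U'$, it follows that $(u,v)$ transfers from $[Ui]$ to $[U'i']$. This completes the induction. The argument also works with primed and unprimed letters exchanged, so $(U,T)$ and $(U',T')$ agree by lemma \ref{lem:transfer}.

Now take the class $X$ of proposition \ref{prop:arg} and add the codes $Ui$ with $i\in\dom[I]$. The successors of $Ui$ are $\Arg\,\gamma\in X$ and codes of the form $\cEq(I,x,y)$. The latter are in $\dom f$, because their only successor is $I$. So corollary \ref{cor:criterion} applies to the enlarged class, and $Ui\in\dom f$. In the same way $U'i'\in\dom f$.

Statement 2 follows from \eqref{eq:unfold}, since $e\in\dom E$ by proposition \ref{prop:arg}.

For 3, we show by induction on the rank of $(u,v)\in[Ui]$ that
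\[
 (\rec\,s\,i\,u,\ \rec's'i'v)\in G_{i,u}\quad\text{whenever }(i,i')\in[I].
\]
Take the traces of $(\gamma,u_0)$ and $(\gamma',v_0)$ from lemma \ref{lem:path}. The induction hypothesis applies to all the facts $(p^mx,q^my)\in[U(j^mx)]$. So by \eqref{eq:map},
\[
 \bigl(\map\,\gamma\,(\rec\,s)\,u_0,\ \map'\gamma'(\rec's')\,v_0\bigr)\in\IH(\gamma,u_0).
\]
By the assumption on $s$ and $s'$, the required pair lies in $G_{e_0,\,\intro\,u_0}$, where $e=\Out\,\gamma\,u_0$. By \eqref{eq:unfold} we have $(i,e_0)\in[I]$ and $(u,\intro\,u_0)\in[Ui]$, so this per is $G_{i,u}$.
\end{proof}
\end{theorem}

\section{Proof-theoretic strength}
We translate each term of $\IIR$ into an untyped $\lambda$-term with the same free variables. Type annotations are erased, and the set formers become the codes of section \ref{sec:codes}. Elements of $\Nat_k$ and $\Nat$ become numerals, with the usual terms for case distinction and primitive recursion, and the proof of reflexivity becomes $\overline0$. The operations of definition \ref{dfn:iir} become the terms of section \ref{sec:ir}, where $U_\gamma$ keeps $I$ as an argument. We write $a\rho\in\Lambda$ for the value of a term $a$ under an assignment $\rho$ of elements of $\Lambda$ to its variables.

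By recursion on a type expression $A$, outside $\KPM$, we choose a formula defining a class $\sem{A}_\rho\subseteq\Lambda^2$:
\begin{itemize}
 \item $\sem{\set}_\rho$ is $\approx$, and $\sem{\El(A)}_\rho=[A\rho]$.
 \item Function and pair types are interpreted by $\prod$ and $\sum$.
 \item $\sem{a=_Ab}_\rho$ is $\{(\overline0,\overline0)\}$ if $(a\rho,b\rho)\in\sem{A}_\rho$, and is empty otherwise.
 \item $\sem{\mathsf{if}\ b\ \mathsf{then}\ A\ \mathsf{else}\ B}_\rho$ is $\sem{A}_\rho$ if $b\rho=\overline0$, and is $\sem{B}_\rho$ otherwise.
 \item $\OP_{I,D,E}$ and $\IH$ are interpreted by the formulas of section \ref{sec:ir}, with the interpretations of $D$, $E$ and $G$ substituted.
\end{itemize}
Both translations commute with substitution.

Two assignments $\rho,\rho'$ are \emph{related} in a context if $(x\rho,x\rho')\in\sem{A}_\rho$ for each of its declarations $x:A$. A judgement $A=B$ is \emph{valid} if $\sem{A}_\rho=\sem{B}_{\rho'}$ is a per for all related $\rho,\rho'$. A judgement $a=b:A$ is valid if $A=A$ is valid and $(a\rho,b\rho')\in\sem{A}_\rho$ for all related $\rho,\rho'$. We read $A\ \mathsf{type}$ as $A=A$, and $a:A$ as $a=a:A$. In each case we also require the types in the context to be valid, which makes relatedness symmetric and transitive.

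\begin{theorem}\label{thm:sound}
If a judgement is derivable in $\IIR$, then $\KPM$ proves that it is valid.
\begin{proof}
We use induction on the derivation. The rules for variables, substitution and equality follow from the definition of validity and the two properties just noted. The rules for function, pair, identity and conditional types follow from the clauses above, as in any per model (see \cite{ALLEN}); they use no set existence axioms. The rules for $\set$ hold by the choice of $f_0$ and by proposition \ref{prop:formers}. Elimination from $\Nat_k$ is a case distinction, and elimination from $\Nat$ is an induction on $\omega$ for a formula.

In the rules of definition \ref{dfn:iir}, related assignments give the same $[I]$, $D$, $E$ and $G$, and related values for the other arguments. The rules for $\OP$ hold by lemma \ref{lem:op}. The typing rules for $\Arg$, $\Out$, $\IH$ and $\map$ hold by proposition \ref{prop:arg}, and those for $U_\gamma$, $T_\gamma$, $\intro$ and $\rec_\gamma$ hold by theorem \ref{thm:fixed}. These results were proved for two related lists of arguments, so they also give the congruence rules.

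The equations for $\IH$ hold by the definition of a trace. In every other equation of definition \ref{dfn:iir}, the two sides have the same value in $\Lambda$ under each assignment. So the equation is valid because the typing of its left-hand side is valid.
\end{proof}
\end{theorem}

\begin{theorem}\label{thm:main}
Every $\Pi^0_2$ sentence provable in $\IIR$ is provable in $\KPM$. If $\IIR$ proves transfinite induction along a primitive recursive relation, then so does $\KPM$. Consequently
\[
 |\IIR|=|\KPM|.
\]
\begin{proof}
Suppose that the type $(n:\Nat)\to(m:\Nat)\times(t\,n\,m=_\Nat0)$ has a closed term $a$, where $t$ is primitive recursive. The translation of $t$ computes the same function on numerals, provably in $\KPM$. By theorem \ref{thm:sound}, $\KPM$ proves that for each $n$ the element $(a\overline n)_0$ is a numeral $\overline m$ with $t(n,m)=0$.

Next suppose that $\IIR$ proves transfinite induction along $\prec$. Take $I=\Nat$, $D[i]=\Nat_1$ and
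\[
 \gamma=\sigma\bigl(\Nat,\ \lambda n.\,\delta((m:\Nat)\times(m\prec n),\ \lambda x.\,x_0,\ \lambda d.\,\iota(\la n,0\ra))\bigr).
\]
Then $U=U_\gamma$ is the accessibility predicate of $\prec$, and $\intro$ shows that it is progressive. So $(n:\Nat)\to Un$ is inhabited, and by theorem \ref{thm:sound} $\KPM$ proves that every $[U\overline n]$ is nonempty.

We argue in $\KPM$. Let $(u,v)\in[U\overline n]$. By \eqref{eq:unfold}, the trace of $(\gamma,u_0)$ is a single triple $(A,j,p)$, where $A$ is the code of $(m:\Nat)\times(m\prec n)$. For $m\prec n$ we have $x=\la\overline m,\overline0\ra\in\dom[A]$ and $jx=\overline m$. So by lemma \ref{lem:path} there is a fact about $[U\overline m]$ of smaller rank. Induction along $\prec$, for any formula, now follows from induction on ranks.

Thus $|\IIR|\leq|\KPM|$, and theorem \ref{thm:lower} gives the reverse inequality.
\end{proof}
\end{theorem}

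\begin{corollary}
Every theory between the type theory with an external Mahlo universe and $\IIR$ has proof-theoretic ordinal $|\KPM|$. In particular this is the ordinal of unindexed induction-recursion, with or without extensional equality. Type theory with Setzer's internal Mahlo universe is strictly stronger than all of these.
\begin{proof}
Combine theorems \ref{thm:lower} and \ref{thm:main}. For the last statement, Setzer \cite{SETZER00} proved that Martin-L\"of type theory with W-types and one internal Mahlo universe has ordinal greater than $|\KPM|$.
\end{proof}
\end{corollary}

\section{Higher universes}\label{sec:higher}
In practice one works with more than one universe of sets. Let $\IIR_\omega$ be the theory with a cumulative hierarchy $\set_0:\set_1:\cdots$, where the rules of definitions \ref{dfn:framework} and \ref{dfn:iir} hold for every $\set_k$. We also allow structural recursion on descriptions, into arbitrary types.

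\begin{theorem}\label{thm:hierarchy}
ZF proves that $\IIR_\omega$ is consistent.
\begin{proof}
In ZF every per is a set. For any initial oracle $f_0$ defined on basic codes, the chain $f_\alpha$ is eventually constant, because $\Lambda$ is a set. So $f=f^+$, which is theorem \ref{thm:closure}, and all the other results of sections \ref{sec:codes} and \ref{sec:ir} follow as before.

Choose further basic codes $\mathsf V_0,\mathsf V_1,\ldots$. By recursion on $k$, let $f^k$ and $\approx_k$ be obtained from the initial oracle that extends the earlier $f_0$ by $\mathsf V_m\mapsto{\approx_m}$ for $m<k$. By lemma \ref{lem:use} and induction on stages, $f^k\subseteq f^{k+1}$. So $\approx_k$ is contained in $\approx_{k+1}$, and a code in $\dom f^k$ denotes the same relation at all later levels. We interpret $\set_k$ by the code $\mathsf V_k$, which satisfies $\mathsf V_k\approx_{k+1}\mathsf V_k$. Section \ref{sec:ir} applies at each level, for arbitrary $D$, $E$ and $G$.

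For $\OP$ we now take the least fixed point of $\Psi$. It is a per, because $\Psi$ is monotone and takes pers to pers, and section \ref{sec:ir} only used that $\OP$ is a per with $\OP=\Psi(\OP)$. Recursion on descriptions is interpreted with the fixed point combinator, and it is valid by induction on the stages of this least fixed point. Since $[\Nat_0]$ is empty, $\Nat_0$ has no closed term.
\end{proof}
\end{theorem}

This argument treats $\approx_k$ as a set and builds the least fixed point of $\Psi$, two steps that we avoided in $\KPM$. We have not determined the exact strength of $\IIR_\omega$, nor that of $\IIR$ with recursion on descriptions.

\end{document}
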